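\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tN}{\tilde{N}}
\newcommand{\tR}{\tilde{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}

\begin{document}

\title{Record times for coverage thresholds:\\ arbitrary distributions, sets and multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R_{n,k}$ be the least radius for which balls centred on the first $n$ terms of an i.i.d.\ sequence in $\R^d$ cover a compact set $B$ at least $k$ times. Let $N_{n,k}$ count the records of this threshold up to time $n$. Penrose proved that $N_{n,k}\sim\frac12(\ln n)^2$ almost surely when $k$ is fixed, the density is continuous and positive, and $B$ is a solid region in the interior of the support.

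We remove all assumptions on the distribution and on $B$. For fixed $k$, the strong law $N_{n,k}\sim\E N_{n,k}$ holds whenever $\E N_{n,k}$ grows faster than $\ln n\,\ln\ln\ln n$, and this growth condition is best possible. Moreover $\limsup N_{n,k}/(\ln n)^2\le\frac12\lceil d/2\rceil$, and this constant is attained in every dimension.

If the density is bounded and small balls centred in $B$ have probability comparable to their volume, then the strong law holds for every compact $B$. We obtain explicit asymptotics for fractals, polytopes and sets meeting the boundary of the support, and we allow $k$ to grow with $n$.
\end{abstract}

\section{Introduction}

Suppose independent random points $X_1,X_2,\ldots$ with common law $\mu$ arrive one at a time in $\R^d$, and fix a compact set $B$. The \emph{$k$-coverage threshold} $R_{n,k}$ is the greatest distance from a location in $B$ to its $k$th nearest neighbour among the first $n$ points. Its size is well understood in many situations. Janson \cite{Janson} found its limiting distribution in the absence of boundary effects, Reznikov and Saff \cite{RS} estimated it (for $k=1$) on regular metric spaces, and Penrose \cite{Cov} treated smoothly bounded regions and polytopes, with $k$ allowed to grow in the strong laws.

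Our subject is how often the threshold changes. Call $n$ a \emph{record time} if $R_{n,k}<R_{n-1,k}$, and let $N_{n,k}$ be the number of records by time $n$. If $B$ is a single point, $k=1$ and $\mu$ has a density, these are the lower records of an i.i.d.\ sequence, and $N_{n,1}\sim\ln n$ by R\'enyi's theorem \cite{Renyi}. Deheuvels \cite{Deh} gave almost sure bounds for the record times of the largest gap between uniform points in an interval. The problem in $\R^d$ was taken up by Penrose \cite{Rec}. Suppose that $\mu$ has a density which is continuous on its compact support $A$ and positive on $B$, that $B\subset A^o$ is the closure of its interior, and that $\dim(\partial B)<d$. The main theorem of \cite{Rec} says that, for fixed $k$,
\begin{equation}\label{e:Pen}
N_{n,k}\sim\E N_{n,k}\sim\tfrac12(\ln n)^2\qquad\text{a.s.}
\end{equation}
That paper has similar results for maximal spacings, and for $B=A$ with $C^{1,1}$ boundary apart from a critical case.

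Here we ask what remains of \eqref{e:Pen} when nothing is assumed about $\mu$ or $B$. The natural guess is that $N_{n,k}\sim\E N_{n,k}$ whenever the mean diverges. This is false, even for continuous densities, but only narrowly. Theorem \ref{t:conc} shows that, for every $\mu$ and $B$,
\begin{equation}\label{e:take1}
\frac{\E N_{n,k}}{\ln n\,\ln\ln\ln n}\to\infty
\quad\Longrightarrow\quad N_{n,k}\sim\E N_{n,k}\quad\text{a.s.}
\end{equation}
Theorem \ref{t:bounds} shows that, for every density and every $B$,
\begin{equation}\label{e:take2}
(k-o(1))\ln n\le N_{n,k}\le\big(\tfrac12\lceil d/2\rceil+o(1)\big)(\ln n)^2\quad\text{a.s.}
\end{equation}
The lower bound is attained when $B$ is a point. By Theorem \ref{t:sharp}, neither the upper bound nor the growth condition in \eqref{e:take1} can be improved. Thus the constant $\frac12$ in \eqref{e:Pen} is the largest possible exactly when $d\le2$.

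Under a mild regularity condition, satisfied in all the coverage results of \cite{Rec}, no growth condition is needed (Theorem \ref{t:reg}). Theorem \ref{t:prof} and its corollary then identify the constants. They contain Theorems 1 and 3 of \cite{Rec}, prove the law for polytopes proposed in Section 8 there, and treat sets $B\neq A$ that meet $\partial A$, a case left aside there. They also allow $k$ to be of order $\ln n$. For larger $k$ the geometry disappears, and $N_{n,k}\sim k\ln(n/k)$.

As in \cite{Rec}, we compare $N_{n,k}$ with the sum of the conditional probabilities of a record. The method of \cite{Rec} requires each of these probabilities to be asymptotically deterministic, which in general they are not. We use instead that the $i$th of them is a symmetric function of $X_1,\ldots,X_i$, and that sums of such functions concentrate. Its size is at most the probability content of a ball with fewer than $k$ points, and we bound this sharply using a theorem of Clarkson and Shor \cite{CS}. Finally, a short argument based on Rademacher's theorem shows that the furthest location from the sample is almost surely unique for every density, every $B$ and every $n$. In \cite{Rec} this was obtained for large $n$, under the hypotheses used there.

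One question is not settled here. When $k=o(\ln n)$ and parts of $B$ of different dimensions are tied at first order, we get concentration about the mean and bounds on the constant, but not its value. In such cases a limit need not exist (Proposition \ref{p:nolimit}). We do not evaluate it for the uniform distribution on a planar region, for which \cite{Rec} makes a conjecture.

\section{Statement of results}

Let $d\in\N$, let $\mu$ be any Borel probability measure on $\R^d$, and let $X_1,X_2,\ldots$ be independent with law $\mu$. Let $B\subset\R^d$ be non-empty and compact. For $k\le n$, let $\rho_{n,k}(x)$ be the $k$th smallest of the Euclidean distances $\|x-X_1\|,\ldots,\|x-X_n\|$. Put
\[
R_{n,k}:=\max_{x\in B}\rho_{n,k}(x),\qquad
N_{n,k}:=1+\sum_{i=k+1}^n\mathbf 1\{R_{i,k}<R_{i-1,k}\},
\]
and $M_{n,k}:=\E N_{n,k}$. Given a compact set $A$ with non-empty interior, put
\[
\tR_{n,k}:=\max_{x\in A}\min\big(\rho_{n,k}(x),\dist(x,\partial A)\big).
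\]
This is the radius of the \emph{maximal $k$-spacing}, and we count its records by $\tN_{n,k}$ in the same way. We write $B(x,r)$ for a closed ball and $\theta$ for the volume of the unit ball.

\begin{theo}[Laws of large numbers for an arbitrary distribution]\label{t:conc}
Let $\mu$ and $B$ be arbitrary.

(i) There is a constant $C=C(d)$ such that $\Var N_{n,k}\le C(k+\ln n)M_{n,k}$ for all $k\le n$. In particular, if $k$ is fixed and $M_{n,k}/\ln n\to\infty$, then $N_{n,k}/M_{n,k}\to1$ in probability.

(ii) If $k$ is fixed and $M_{n,k}/(\ln n\,\ln\ln\ln n)\to\infty$, then $N_{n,k}\sim M_{n,k}$ a.s.

(iii) For each $K>0$, almost surely
\[
\max_{k\le K\ln n}|N_{n,k}-M_{n,k}|=O\big((\ln n)^{3/2}(\ln\ln n)^{1/2}\big).
\]
The same statements hold for $\tN_{n,k}$ and its mean.
\end{theo}

\begin{theo}[Universal bounds]\label{t:bounds}
Let $B$ be arbitrary.

(i) For any $\mu$ and fixed $k$, we have $\limsup M_{n,k}/(\ln n)^2\le\frac12\lceil d/2\rceil$, and almost surely the same holds for $N_{n,k}$.

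(ii) If $\mu$ has a density, then $M_{n,k}\ge\sum_{i=k}^nk/i$, and for fixed $k$ we have $\liminf N_{n,k}/\ln n\ge k$ a.s.

(iii) If $\mu$ has a density and $k=k(n)$ satisfies $\min(k,n-k)/\ln n\to\infty$, then $N_{n,k}\sim M_{n,k}\sim k\ln(n/k)$ a.s.
\end{theo}

\begin{theo}[Sharpness]\label{t:sharp}
Let $d,k\in\N$ and $K>0$. Each of the following occurs for some compactly supported density and some compact subset $B$ of its support.

(i) $\liminf M_{n,k}/\ln n\ge K$, but $N_{n,k}/M_{n,k}$ does not tend to $1$ in probability.

(ii) $\liminf M_{n,k}/(\ln n\,\ln\ln\ln n)\ge K$, but $\Pr[N_{n,k}\sim M_{n,k}]=0$.

(iii) $N_{n,k}\sim M_{n,k}\sim\frac12\lceil d/2\rceil(\ln n)^2$ a.s.

\noindent In (i) and (ii) the density can be taken to be continuous.
\end{theo}

We call the pair $(\mu,B)$ \emph{regular} if $\mu$ has a bounded density and there exists $a>0$ such that $\mu(B(x,r))\ge ar^d$ for all $x\in B$ and $r\in(0,1]$. Let $\kappa(E,r)$ be the least number of closed balls of radius $r$ that cover a set $E$.

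\begin{theo}[Strong law for every compact set]\label{t:reg}
Let $(\mu,B)$ be regular and $k$ fixed. Then $N_{n,k}\sim M_{n,k}$ a.s., and the ratio of $M_{n,k}$ to
\[
\sum_{i=1}^n\frac{1+\ln\kappa(B,i^{-1/d})}{i}
\]
is bounded away from $0$ and $\infty$. The ratio tends to $1$ if $B$ is infinite and $r^{-d}\mu(B(x,r))$ converges to a constant as $r\downarrow0$, uniformly in $x\in B$.
\end{theo}

For example, let $\mu$ be uniform on $[-1,2]$. Then $N_{n,k}\sim\frac{\ln2}{2\ln3}(\ln n)^2$ for the middle-thirds Cantor set, and $N_{n,k}\sim\ln n\,\ln\ln n$ for $B=\{0\}\cup\{2^{-j}:j\in\N\}$.

To allow for parts of $B$ that are sampled at different rates, put
\[
\Gamma(v,r):=\{x\in B:\mu(B(x,r))\le vr^d\}.
\]
Let $v_0>0$, and let $D:[v_0,\infty)\to[0,1]$ be nondecreasing and right-continuous. We say that $(\mu,B)$ has \emph{profile} $D$ if, for each $v<v_0$, the set $\Gamma(v,r)$ is empty for small $r$, and at each continuity point $v>v_0$ of $D$,
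\[
\lim_{r\downarrow0}\frac{\ln\kappa(\Gamma(v,r),r)}{d\ln(1/r)}=D(v).
\]
For $\beta>0$ and $y\ge\beta$ put $\phi_\beta(y):=y-\beta-\beta\ln(y/\beta)$, and put $\phi_0(y):=y$. Let $H_\beta:[0,\infty)\to[\beta,\infty)$ be the inverse of $\phi_\beta$. This function also governs the strong laws for $R_{n,k}$ in \cite{Cov}.

\begin{theo}[The limiting constant]\label{t:prof}
Let $(\mu,B)$ be regular with profile $D$, and let $k=k(n)$ satisfy $k/\ln n\to\beta\in[0,\infty)$. If $\beta=0$, assume $D\not\equiv0$. For $u>0$, let $D_-(u)$ and $D_+(u)$ be the least and greatest values of $D$ on the set of maximizers of $v\mapsto H_\beta(uD(v))/v$. Then all limit points of $M_{n,k}/(\ln n)^2$, and almost surely all those of $N_{n,k}/(\ln n)^2$, lie between
\[
\int_0^1H_\beta(uD_-(u))\,du\qquad\text{and}\qquad\int_0^1H_\beta(uD_+(u))\,du.
\]
If $\beta>0$, these two integrals are always equal. If $\beta=0$, then $D_\pm$ do not depend on $u$ and the integrals are $D_\pm/2$.
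\end{theo}

So if $k=o(\ln n)$, and $D$ takes a single value $c>0$ at the maximizers of $D(v)/v$, then
\begin{equation}\label{e:law}
N_{n,k}\sim M_{n,k}\sim(c/2)(\ln n)^2\qquad\text{a.s.}
\end{equation}
For fixed $k$, evaluating \eqref{e:law} at the $j$th record time $\nu_{j,k}$ gives $\nu_{j,k}^{1/\sqrt j}\to\exp(\sqrt{2/c})$ a.s.

Below, $f$ is the density of $\mu$ and $A$ is its support. By $\partial A\in C^1$ we mean that $A$ is compact and, near each boundary point, is the epigraph of a $C^1$ function in suitable coordinates. For $d=1$ this means a finite union of intervals.

\begin{coro}\label{c:ex}
In each of the following cases $(\mu,B)$ is regular and has the stated profile. The assertions about \eqref{e:law} refer to $k=o(\ln n)$.

(a) Suppose $f$ is bounded and $B$ has positive volume. Suppose $f_0:=\operatorname{ess\,inf}_Bf$ is positive, and is the limit as $r\downarrow0$ of the essential infimum of $f$ over the $r$-neighbourhood of $B$. Then $v_0=\theta f_0$ and $D\equiv1$. If $k/\ln n\to\beta\in[0,\infty)$, then
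\begin{equation}\label{e:lawbeta}
N_{n,k}\sim M_{n,k}\sim\tfrac12\big(H_\beta(1)-\beta\big)^2(\ln n)^2\qquad\text{a.s.}
\end{equation}

(b) Suppose $B=A$, $\partial A\in C^1$, and $f$ is continuous and positive on $A$, with minimum $f_0$ on $A$ and $f_1$ on $\partial A$. Then $v_0=\theta\min(f_0,f_1/2)$, and $D(v)$ is $1-1/d$ for $v<\theta f_0$ and $1$ otherwise. So \eqref{e:law} holds with $c=1$ if $f_1>(2-2/d)f_0$, and with $c=1-1/d$ if $f_1<(2-2/d)f_0$.

(c) Suppose $B=A$ is a convex polytope on which $f$ is continuous and positive. For each face $\varphi$, including $A$ itself, let $f_\varphi:=\min_\varphi f$, and let $\theta_\varphi$ be the volume of the part of the unit ball in the tangent cone of $A$ along $\varphi$. Then $v_0=\min_\varphi f_\varphi\theta_\varphi$ and $D(v)=\max\{\dim(\varphi)/d:f_\varphi\theta_\varphi\le v\}$. If all faces maximizing $\dim(\varphi)/(f_\varphi\theta_\varphi)$ have dimension $j$, then \eqref{e:law} holds with $c=j/d$.

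(d) Suppose $\partial A\in C^1$, $f\equiv f_0$ on $A$, and $B\subset A$ meets $\partial A$. Suppose $B$ has box dimension $s$, and the limit
\[
s':=\lim_{r\downarrow0}\frac{\ln\kappa(\{x\in B:\dist(x,\partial A)\le r\},r)}{\ln(1/r)}
\]
exists. Then $v_0=\theta f_0/2$, and $D(v)$ is $s'/d$ for $v<\theta f_0$ and $s/d$ otherwise. So \eqref{e:law} holds with $c=s/d$ if $s>2s'$, and with $c=s'/d$ if $s<2s'$.
\end{coro}

Part (a) with $\beta=0$ contains \eqref{e:Pen}, and needs neither continuity of $f$ nor a condition on $\partial B$. The critical case excluded in \cite{Rec} is $f_1=(2-2/d)f_0$ in part (b). There Theorem \ref{t:reg} still gives a strong law for fixed $k$, and Theorem \ref{t:prof} gives a limiting constant for every $\beta>0$. For fixed $k$, however, there can be no general law of the form \eqref{e:law}.

\begin{prop}[Oscillation in the critical case]\label{p:nolimit}
Let $d\ge3$, $B=A$, $\partial A\in C^1$ and $k\in\N$. There is a continuous positive density on $A$ with $f_1=(2-2/d)f_0$ for which, almost surely, $2N_{n,k}/(\ln n)^2$ has lower limit $1-1/d$ and upper limit $1$.
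\end{prop}

Our last result extends \cite[Theorem 2]{Rec}, where $k$ is fixed, $f$ is continuous, and $A$ is convex or has $C^{1,1}$ boundary.

\begin{theo}[Maximal spacings]\label{t:spac}
Suppose $\mu$ has a bounded density whose essential infimum over its compact support $A$ is positive, and $\partial A$ has upper box dimension less than $d$. If $k/\ln n\to\beta\in[0,\infty)$, then \eqref{e:lawbeta} holds for $\tN_{n,k}$ and its mean.
\end{theo}

\section{A general lemma}

Let $\F_i:=\sigma(X_1,\ldots,X_i)$, with $\F_0$ trivial. The following lemma supplies the concentration in all our results. The decay of correlations behind it is the one exploited by Dembo, Kagan and Shepp \cite{DKS}. The proof follows the $L^2$ method for Markov chains with a spectral gap \cite{Lez,JSF}, with the Efron--Stein inequality providing the gap.

\begin{lemm}\label{l:gen}
Let $L>0$. For $1\le i\le n$, let $G_i$ be a symmetric measurable function of $X_1,\ldots,X_i$ with $0\le G_i\le L/i$. Put $S:=\sum_iG_i$ and $\Sigma:=\sum_ii\Var G_i$. Then $\Sigma\le L\,\E S$, $\Var S\le10\Sigma$, and
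\begin{equation}\label{e:mgf}
\E\exp(\lambda(S-\E S))\le\exp(5\lambda^2\Sigma)\qquad\text{for }|\lambda|\le1/(4L).
\end{equation}
\end{lemm}

\begin{proof}
The first claim holds because $iG_i^2\le LG_i$. The second follows from \eqref{e:mgf} on letting $\lambda\to0$.

Put $\bar G_i:=G_i-\E G_i$ and $\sigma_i^2:=\Var G_i$. Starting from $v_n:=1$, define
\[
u_i:=e^{\lambda\bar G_i}v_i,\qquad v_{i-1}:=\E[u_i\mid\F_{i-1}],\qquad i=n,\ldots,1.
\]
Then $u_i$ and $v_i$ are bounded symmetric functions of $X_1,\ldots,X_i$, and $v_0$ is the left side of \eqref{e:mgf}. Fix $i$ and write $u_i=\alpha+w$ with $\alpha:=\E u_i$.

The Efron--Stein inequality \cite{ES} states that $\Var u_i\le\sum_{j\le i}\|u_i-\E^{(j)}u_i\|_2^2$, where $\E^{(j)}$ integrates out $X_j$. By symmetry each term equals $\|u_i\|_2^2-\|v_{i-1}\|_2^2$. Hence
\begin{equation}\label{e:ES}
\|v_{i-1}\|_2^2\le\|u_i\|_2^2-\|w\|_2^2/i.
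\end{equation}
Since $\E\bar G_i=0$ and $|\lambda\bar G_i|\le1/(4i)$,
\[
2\big|\lambda\E[\bar G_iu_i^2]\big|\le4|\lambda|\alpha\sigma_i\|w\|_2+\frac{\|w\|_2^2}{2i}
\le8i\lambda^2\sigma_i^2\alpha^2+\frac{\|w\|_2^2}{i}.
\]
Using $e^{-x}\ge1-x$, then \eqref{e:ES} and $0\le\alpha\le\|v_{i-1}\|_2$, we obtain
\[
\|v_i\|_2^2=\E[e^{-2\lambda\bar G_i}u_i^2]\ge\|u_i\|_2^2-2\lambda\E[\bar G_iu_i^2]
\ge(1-8i\lambda^2\sigma_i^2)\|v_{i-1}\|_2^2.
\]
Now $\sigma_i\le L/(2i)$, so $8i\lambda^2\sigma_i^2\le1/8$. Also $(1-x)^{-1/2}\le e^{5x/8}$ on $[0,1/8]$. Therefore $\|v_{i-1}\|_2\le\exp(5i\lambda^2\sigma_i^2)\|v_i\|_2$, and \eqref{e:mgf} follows by iteration.
\end{proof}

\section{Preliminaries}

\subsection{Further notation}

From now on $m:=\lceil d/2\rceil$ and $[n]:=\{1,\ldots,n\}$. The origin is $o$ and the first coordinate vector is $e_1$. The letters $c$ and $C$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such constants for large $n$. By `w.h.p.' we mean with probability tending to $1$. We often use that $\kappa(E,\eps r)\le C(d,\eps)\kappa(E,r)$ for all $E$ and $r$.

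Let $\X_n(U)$ be the number of $i\in[n]$ with $X_i\in U$. Given $n$ and $k$, a \emph{hole} is an open ball $U$ with $\X_n(U)<k$. Let $V_{n,k}$ be the supremum of $\mu(U)$ over all holes. It suffices to use balls with rational centre and radius, so $V_{n,k}$ is measurable. Put
\[
Y_{n,k}:=\Pr[R_{n+1,k}<R_{n,k}\mid\F_n],\qquad T_{n,k}:=\sum_{i=k}^{n-1}Y_{i,k}.
\]
Then $M_{n,k}=1+\E T_{n,k}$, and $Y_{n,k}$ is a symmetric function of $X_1,\ldots,X_n$. If $R_{n,k}>0$, the open ball of radius $R_{n,k}$ about any maximizer of $\rho_{n,k}$ on $B$ is a hole, and a record at time $n+1$ requires $X_{n+1}$ to fall in it. If $R_{n,k}=0$ there are no more records. Thus
\begin{equation}\label{e:YV}
Y_{n,k}\le V_{n,k}.
\end{equation}
For the same reasons, the corresponding probability $\tilde Y_{n,k}$ for $\tR_{n,k}$ is symmetric and is at most $V_{n,k}$.

\subsection{Geometrical preliminaries}

Clarkson and Shor \cite{CS} proved that, for $q$ points in general position in $\R^p$ and $1\le j\le q$, at most $C(p)q^{\lfloor p/2\rfloor}j^{\lceil p/2\rceil}$ subsets of size at most $j$ can be cut off by a half-space. We need the following consequence.

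\begin{lemm}\label{l:CS}
Let $x_1,\ldots,x_q\in\R^d$, not necessarily distinct, and let $j\in[q]$. There is a family $\mathcal S$ of at most $C(d)q^mj^d$ subsets of $[q]$, each of size $j$, with the following property. If $U$ is an open ball and $\{i:x_i\in U\}$ has at least $j$ elements, then this set includes a member of $\mathcal S$.
\end{lemm}

\begin{proof}
Lift $x_i$ to $(x_i,\|x_i\|^2)\in\R^{d+1}$, so that balls become half-spaces. Shrinking $U$ slightly shows that each of the finitely many sets $\{i:x_i\in U\}$ is strictly separated from its complement by a hyperplane. This remains true after a small perturbation that puts the lifted points in general position. If such a set has at least $j$ elements, we can tilt its hyperplane slightly and then translate it so as to cut off exactly $j$ of them. Let $\mathcal S$ consist of all $j$-element sets cut off from the perturbed configuration by half-spaces, and apply the Clarkson--Shor bound with $p=d+1$.
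\end{proof}

\subsection{Probabilistic preliminaries}

We start with two standard facts. For $|\lambda|\le1$ we have $e^\lambda-1\le\lambda+\lambda^2$, so $\exp(\lambda(N_{n,k}-T_{n,k})-\lambda^2T_{n,k})$ is a supermartingale in $n$. Hence, for $k\le n'\le n$, $\lambda\in(0,1]$ and $x>0$, with probability at least $1-2e^{-x}$,
\begin{equation}\label{e:mart}
\big|(N_{n,k}-N_{n',k})-(T_{n,k}-T_{n',k})\big|\le\lambda(T_{n,k}-T_{n',k})+x/\lambda.
\end{equation}
Next, multinomial counts are negatively associated \cite{JP}. So for disjoint Borel sets $U_j$,
\begin{equation}\label{e:NA}
\Pr[\X_n(U_j)\ge k\text{ for all }j]\le\exp\Big(-\sum_j\Pr[\X_n(U_j)<k]\Big).
\end{equation}

The next lemma uses the symmetrization of Vapnik and Chervonenkis, with a second sample much longer than the first as in \cite{KPW}.

\begin{lemm}[Probability content of holes]\label{l:V}
For every $\mu$, all $k\le n$, all $y\ge2$ and all $z\in(0,1)$,
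\[
\Pr[nV_{n,k}>y]\le C(d)\,n^my^{3d}z^{-k}e^{-(1-z)y}.
\]
\end{lemm}

\begin{proof}
We may assume that $y<n$ and, by rounding down, that $y$ is an integer. Put $q:=ny$ and $j:=y(y-1)$. On the event $\{nV_{n,k}>y\}$, choose a hole $U$ with $\mu(U)>y/n$ in an $\F_n$-measurable way. Given $\F_n$, the count $\X_q(U)-\X_n(U)$ dominates a $\mathrm{Bin}(q-n,y/n)$ variable. The mean of that variable is the integer $j$, which is therefore also a median. So $\Pr[nV_{n,k}>y]$ is at most twice the probability that some open ball has $\X_n(U)<k$ and $\X_q(U)\ge j$.

By exchangeability, the latter probability is unchanged if the index set $[n]$ is replaced by a uniformly random $n$-element set $I\subset[q]$, independent of the sample. Condition on $X_1,\ldots,X_q$ and take $\mathcal S$ from Lemma \ref{l:CS}. The event then requires $|S\cap I|<k$ for some $S\in\mathcal S$. The variable $|S\cap I|$ is hypergeometric, and is dominated in the convex order by $\mathrm{Bin}(j,1/y)$ \cite[Theorem 4]{Hoe}. Thus
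\[
\Pr[|S\cap I|<k]\le z^{-k}\,\E z^{|S\cap I|}\le z^{-k}e^{-(1-z)(y-1)}.
\]
Since $|\mathcal S|\le Cn^my^{3d}$, the result follows.
\end{proof}

Taking $z=1/2$ and using \eqref{e:YV}, we find $C_0=C_0(d)\ge2$ such that, with $L_{n,k}:=C_0(k+\ln n)$,
\begin{equation}\label{e:L}
\Pr[nV_{n,k}>L_{n,k}]\le n^{-6},\qquad\E[nY_{n,k}]\le L_{n,k}+1.
\end{equation}

\begin{lemm}[Crude bounds on the threshold]\label{l:crude}
Let $(\mu,B)$ be regular with density $f$, and put $a':=\theta\sup f$. Then
\begin{align}
\Pr[R_{n,k}>r]&\le\kappa(B,r/4)\,2^k\exp(-2^{-d-1}anr^d)&&\text{if }r\le1,\label{e:up}\\
\Pr[R_{n,k}\le r]&\le\exp\big(-\kappa(B,2r)(1-a'r^d)^n\big)&&\text{if }a'r^d<1.\label{e:low}
\end{align}
\end{lemm}

\begin{proof}
Cover $B$ by $\kappa(B,r/4)$ balls of radius $r/2$ centred in $B$. If each contains $k$ points, then $R_{n,k}\le r$. Since $\Pr[\mathrm{Bin}(n,p)<k]\le2^ke^{-np/2}$, this gives \eqref{e:up}. A maximal family of disjoint closed balls of radius $r$ centred in $B$ has at least $\kappa(B,2r)$ members. If $R_{n,k}\le r$ then none of them is empty, so \eqref{e:low} follows from \eqref{e:NA}.
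\end{proof}

The next lemma is a form of the covering and packing arguments used for the strong laws in \cite{Cov}.

\begin{lemm}[Existence of holes]\label{l:holes}
Suppose $\mu$ has a bounded density. Let $n\to\infty$ along a sequence, with $h\to\infty$, $h=O(\ln n)$ and $k/h\to\beta\in[0,\infty)$. Put $r_n:=(h/n)^{1/d}$. Let $E_n$ be non-empty bounded sets, and fix $b\ge0$ and $K,y>0$.

(i) Suppose $\ln\kappa(E_n,r_n)\le(b+o(1))h$ and $y>H_\beta(b)$. Then w.h.p.\ no hole has centre in $E_n$, radius at most $Kr_n$ and $\mu$-measure at least $yh/n$.

(ii) Suppose $\ln\kappa(E_n,r_n)\ge(b+o(1))h$, $y<H_\beta(b)$, and $\mu(B(x,Kr_n))\le yh/n$ for all $x\in E_n$. Then w.h.p.\ $\rho_{n,k}(x)>Kr_n$ for some $x\in E_n$.
\end{lemm}

\begin{proof}
For fixed $y>\beta$,
\begin{equation}\label{e:bin}
\Pr[\mathrm{Bin}(n,yh/n)<k]=\exp\big(-(\phi_\beta(y)+o(1))h\big).
\end{equation}
Indeed, the probability is a sum of $k=e^{o(h)}$ terms of which the last is the largest, and Stirling's formula evaluates that term.

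(i) Cover $E_n$ by at most $e^{(b+o(1))h}$ balls of radius $\eps r_n$. Consider the open balls with the same centres whose radii are multiples of $\eps r_n$ not exceeding $Kr_n$. A hole as in the statement has radius $r\ge cr_n$, since the density is bounded. For small $\eps$ it includes one of our balls with radius at least $r-2\eps r_n$. That ball is a hole of measure at least $(y-C\eps)h/n$. Choose $\eps$ with $y-C\eps>H_\beta(b)$, and apply \eqref{e:bin} and the union bound.

(ii) If $y<\beta$, apply Chebyshev's inequality to a single ball. Otherwise we may increase $y$ so that $\beta<y<H_\beta(b)$. There are at least $e^{(b+o(1))h}$ disjoint balls $B(x,Kr_n)$ with $x\in E_n$. Since $\phi_\beta(y)<b$, the result follows from \eqref{e:NA} and \eqref{e:bin}.
\end{proof}

\section{Uniqueness of the furthest location}

Differentiability of a distance function forces uniqueness of nearest and furthest points; see for instance \cite{Fitz}. We apply this idea to $R_{n,k}$, viewed as a function of the whole sample.

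\begin{prop}[Uniqueness for every compact set]\label{p:uniq}
Suppose $\mu$ has a density, and let $k\le n$. Almost surely the following hold.

(i) The function $\rho_{n,k}$ has exactly one maximizer $W_{n,k}$ on $B$, and the open ball of radius $R_{n,k}$ about it contains exactly $k-1$ sample points.

(ii) $Y_{n,k}=\mu(B(W_{n,k},R_{n,k}))$.

(iii) If $n>k$, there are at least $k$ indices $i\in[n]$ such that deleting $X_i$ strictly increases the threshold.
\end{prop}

\begin{proof}
(i) Write $R_{n,k}=F(X_1,\ldots,X_n)$. The function $F$ on $(\R^d)^n$ is Lipschitz, so by Rademacher's theorem it is differentiable almost everywhere. It is also positive almost everywhere, since $F=0$ forces a given element of $B$ to be a sample point. So consider $(x_1,\ldots,x_n)$ at which $F$ has value $R>0$ and gradient $(g_1,\ldots,g_n)$.

Dilating the sample by a factor $1+\eps$ about a maximizer raises $F$ to at least $(1+\eps)R$. Hence the gradient is non-zero. Fix $i$ with $g_i\ne0$.

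Let $y\in B$ be any maximizer, and let $U$ be the open ball of radius $R$ about $y$. It contains at most $k-1$ points. Take $v\in\R^d$ with $v\cdot g_i<0$, and move $x_i$ to $x_i+\eps v$. For all small $\eps>0$ this makes $F$ smaller than $R$, so after the move $U$ contains at least $k$ points. It follows that $U$ contained exactly $k-1$ points, that $x_i\notin U$, and that $x_i+\eps v\in U$ for all small $\eps>0$. Hence $\|x_i-y\|=R$ and $v\cdot(x_i-y)<0$. This holds whenever $v\cdot g_i<0$, so $x_i-y$ is a positive multiple of $g_i$. Thus
\[
y=x_i-Rg_i/\|g_i\|,
\]
and the maximizer is unique.

(ii) If $X_{n+1}\in U$ then $\rho_{n+1,k}(y)<R$, while $\rho_{n+1,k}\le\rho_{n,k}<R$ elsewhere on $B$. By compactness there is a record. If $X_{n+1}\notin U$ there is none. Finally, spheres are $\mu$-null.

(iii) Moving $x_i$ slightly in the direction $g_i$ increases $F$, and deleting $x_i$ increases it at least as much. Now suppose that deleting one of the $k-1$ points in $U$ leaves the threshold unchanged. Then $y$ is a maximizer for the remaining $n-1$ points, and its ball contains only $k-2$ of them. By (i) for that subsample, this has probability zero.
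\end{proof}

\section{Proof of Theorems \ref{t:conc} and \ref{t:bounds}}

\begin{proof}[Proof of Theorem \ref{t:conc}]
The argument uses only the symmetry of $Y_{i,k}$, \eqref{e:YV} and \eqref{e:mart}, so it applies equally to $\tN_{n,k}$. Put
\[
G_{i,k}:=\min(Y_{i,k},L_{i,k}/i),\qquad\Delta:=\sum_{i\ge1}\sum_{k\le i}(Y_{i,k}-G_{i,k}).
\]
By \eqref{e:YV} and \eqref{e:L}, $\|\Delta\|_2\le\sum_ii\cdot i^{-3}<2$. Given $k\le n$, drop the subscripts from $N,M,T,L$ and put $S:=\sum_{i=k}^{n-1}G_{i,k}$. Then $0\le T-S\le\Delta$, and Lemma \ref{l:gen} applies to $S$ with $\Sigma\le LM$.

(i) The martingale term $N-1-T$ has variance at most $\E T\le M$. Also $\Var S\le10LM$ and $\Var(T-S)\le4$. Since $M\ge1$, this proves (i).

For the other parts, let $0<\lambda\le1/(4L)$ and $x>0$. By \eqref{e:mart} and \eqref{e:mgf}, with probability at least $1-4e^{-x}$ we have both
\[
|N-1-T|\le\lambda T+x/\lambda\qquad\text{and}\qquad|S-\E S|\le5\lambda LM+x/\lambda.
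\]
Since $T\le M+|S-\E S|+\Delta$, these imply
\begin{equation}\label{e:dev}
|N-M|\le11\lambda LM+3x/\lambda+2\Delta+2.
\end{equation}
Note that $\Delta$ is a.s.\ finite and depends on neither $n$ nor $k$.

(ii) Let $\eps\in(0,1)$, and let $n_j$ be the first $n$ with $M_{n,k}\ge(1+\eps)^j$. The increments of $M_{n,k}$ are at most $1$, so $M_{n_j,k}\sim(1+\eps)^j$. By \eqref{e:L}, $M_{n,k}=O((\ln n)^2)$. Hence $j=O(\ln\ln n_j)$, and the hypothesis gives $L_{n_j,k}\ln j=o(M_{n_j,k})$. Apply \eqref{e:dev} at $n=n_j$ with $\lambda=\eps/(4L)$ and $x=2\ln j$. By the Borel--Cantelli lemma,
\[
\limsup_{j\to\infty}|N_{n_j,k}/M_{n_j,k}-1|\le3\eps\qquad\text{a.s.}
\]
Both $N_{n,k}$ and $M_{n,k}$ are nondecreasing in $n$, and $\eps$ is arbitrary, so (ii) follows.

(iii) For $n=2^j$ and $k\le2K\ln n$ we have $L=O(j)$ and $M=O(j^2)$, uniformly in $k$. Apply \eqref{e:dev} with $\lambda=j^{-3/2}(\ln j)^{1/2}$ and $x=3\ln j$. The failure probabilities are summable over $j$ and $k$, so the claimed bound holds along powers of $2$. It extends to all $n$ by monotonicity, since $M_{2^{j+1},k}-M_{2^j,k}=O(j)$ by \eqref{e:L}.
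\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bounds}]
(i) Let $\eps\in(0,1)$ and $y:=(m+\eps)(\ln n)/(1-\eps)$. Lemma \ref{l:V} with $z=\eps$ gives $\Pr[nV_{n,k}>y]\to0$. With \eqref{e:YV} and \eqref{e:L}, this shows that $\limsup\E[nY_{n,k}]/\ln n\le m$. Since $\sum_{i\le n}(\ln i)/i\sim\frac12(\ln n)^2$, the bound on $M_{n,k}$ follows. Theorem \ref{t:conc}(iii) transfers it to $N_{n,k}$.

(ii) We use backwards analysis, as in \cite{Sei}. Let $I_i$ be the indicator of a record at time $i$, with $I_k:=1$. For $i>k$, we have $I_i=1$ exactly when deleting $X_i$ from the first $i$ points increases the threshold. The variables $I_{i+1},\ldots,I_n$ are invariant under permutations of $X_1,\ldots,X_i$. So Proposition \ref{p:uniq}(iii) gives
\[
\Pr[I_i=1\mid I_{i+1},\ldots,I_n]\ge k/i.
\]
Put $\Lambda:=\sum_{i=k}^nk/i$. Then $M_{n,k}\ge\Lambda$, and $\E e^{-\lambda N_{n,k}}\le\exp(-(1-e^{-\lambda})\Lambda)$ for $\lambda>0$. Taking $\lambda=\eps$ yields
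\begin{equation}\label{e:lowtail}
\Pr[N_{n,k}\le(1-\eps)\Lambda]\le\exp(-\eps^2\Lambda/2).
\end{equation}
For fixed $k$ this is summable along powers of $2$, and (ii) follows by monotonicity.

(iii) We have $0\le\Lambda-k\ln(n/k)\le1$ and $k\ln(n/k)\ge k(n-k)/n$. So $\Lambda/\ln n\to\infty$, and \eqref{e:lowtail} is summable in $n$. This gives the lower bounds. For the upper bounds, take $y=(1+\eps)k$ and $z=1/(1+\eps)$ in Lemma \ref{l:V}. For large $n$ and $k\le i\le n$,
\[
\Pr[iV_{i,k}>(1+\eps)k]\le Cn^{m+3d}e^{-k(\eps-\ln(1+\eps))}\le n^{-3}.
\]
So $T_{n,k}\le(1+\eps)\Lambda$ with probability at least $1-n^{-2}$, and $M_{n,k}\le(1+\eps)\Lambda+2$. By \eqref{e:mart} with $n'=k$, $\lambda=\eps$ and $x=2\ln n$, we get $\limsup N_{n,k}/\Lambda\le(1+\eps)^2$ a.s.
\end{proof}

\section{Extremal examples: proof of Theorem \ref{t:sharp}}

In this section $k$ is fixed and is omitted from subscripts.

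\begin{proof}[Proof of Theorem \ref{t:sharp}(i) and (ii)]
We take $B$ to be a ball together with an isolated point at which the density vanishes. Usually the isolated point is the furthest location, and records are rare. Occasionally it is covered early, and the ball then produces a burst of records.

Let $K'\ge1$. Put $\omega(t):=K'$ for (i), and $\omega(t):=K'\ln\ln t$ for (ii). Let $B_0:=B(4e_1,1)$ and $B:=\{o\}\cup B_0$. Choose a continuous, compactly supported density $f$ with maximum $1/(2^{d+1}\theta)$, attained throughout $B(4e_1,2)$, such that near $o$
\[
f(x)=t^{-1}(\omega(t)/t)^{1/k},\qquad\text{where }t=\ln(1/\|x\|).
\]
The constants $c,c_i,C$ and those implicit in $\asymp$ do not depend on $K'$. Put $r_n:=((\ln n)/n)^{1/d}$. Since $f$ varies slowly at $o$, for each fixed $b>0$ we have
\begin{equation}\label{e:origin}
\Pr[\rho_n(o)\le br_n]\asymp\big(n\mu(B(o,br_n))\big)^k\asymp\omega(\ln n)/\ln n.
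\end{equation}
By Lemma \ref{l:crude} there are $c_1<c_2$ such that the event
\[
\Omega_n:=\Big\{c_1r_n<\max_{B_0}\rho_n\le c_2r_n\Big\}
\]
has probability $1-O(n^{-2})$. On $\Omega_n$, Proposition \ref{p:uniq} gives the following.
\begin{itemize}
\item If $\rho_n(o)\le c_1r_n$, then $Y_n\ge c(\ln n)/n$.
\item If $\rho_n(o)\le c_2r_n$, then $Y_n\le C(\ln n)/n$.
\item If $\rho_n(o)>c_2r_n$, then $Y_n=\mu(B(o,\rho_n(o)))$.
\end{itemize}
The variable $\mu(B(o,\rho_n(o)))$ is a uniform order statistic, with mean $k/(n+1)$. So \eqref{e:origin} yields
\begin{equation}\label{e:meanex}
\E[nY_n]\asymp\omega(\ln n),\qquad M_n\asymp\omega(\ln n)\ln n.
\end{equation}
Fix $K'$ so large that the required lower bound on $M_n$ holds.

For large $s\in\N$, put $u:=1$ for (i), and $u:=\lceil k^{-1}\log_2\ln s\rceil$ for (ii). Let $E_s$ be the event that at least $k$ of the points $X_i$ with $2^{s-1}<i\le2^s$ lie in $B(o,c_1r_{2^{s+u}})$. These events are independent, and $\Pr[E_s]\ge c2^{-ku}/s$ by \eqref{e:origin}. If $E_s$ occurs, and $\Omega_i$ occurs for all $i\ge2^s$, then $T_{2^{s+u}}-T_{2^s}\ge csu$. Apply \eqref{e:mart} with $\lambda=1/2$ and $x=2\ln s$, and then the Borel--Cantelli lemma. Almost surely, for all large $s$,
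\begin{equation}\label{e:burst}
E_s\quad\text{implies}\quad N_{2^{s+u}}-N_{2^s}\ge c_3su.
\end{equation}

For (i), put $n:=2^j$ and $n':=2^{\lceil(1+\eta)j\rceil}$. By \eqref{e:meanex} we can fix $\eta>0$ so small that $M_{n'}-M_n\le c_3j/2$ for large $j$. With probability bounded away from zero, $E_s$ occurs for some $s\in[j,(1+\eta)j)$, and hence $N_{n'}-N_n\ge c_3j$ with probability bounded away from zero. Since $M_{n'}=O(j)$, the weak law fails.

For (ii), $\sum_s\Pr[E_s]\ge c\sum_s1/(s\ln s)=\infty$, so infinitely many $E_s$ occur almost surely. By \eqref{e:meanex}, $M_{2^{s+u}}\sim M_{2^s}=O(su)$. On the event $\{N_n\sim M_n\}$ we therefore have $N_{2^{s+u}}-N_{2^s}=o(su)$. By \eqref{e:burst} this event is null.
\end{proof}

For part (iii) we need a family of nearly congruent balls that can select a gap on each of $m$ curves independently. A related configuration, showing that a union of unit balls in $\R^3$ can have quadratic complexity, is due to Br\"onnimann and Devillers \cite{BD}.

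\begin{proof}[Proof of Theorem \ref{t:sharp}(iii)]
For $d\le2$ we can use \eqref{e:Pen}, so assume $m\ge2$. By Theorems \ref{t:conc} and \ref{t:bounds}(i), it suffices to find an example in which, for each $\eps\in(0,1)$,
\begin{equation}\label{e:goal}
nY_n\ge(1-\eps)^2m\ln n\qquad\text{w.h.p.}
\end{equation}

\emph{One level.} Regard $\R^m\times\R^{m-1}$ as a subspace of $\R^d$. Let $e_1,\ldots,e_m$ be the standard basis of $\R^m$, and let $u_1,\ldots,u_m$ be unit vectors that span $\R^{m-1}$ and sum to zero. For $s\in Q:=[\frac14,\frac34]^m$ the numbers $\|s\|^2-ms_j^2$, $j\in[m]$, sum to zero. So there is a unique $w(s)\in\R^{m-1}$, continuous in $s$, with $2u_j\cdot w(s)=\|s\|^2-ms_j^2$ for all $j$. For small $\delta>0$ and $\alpha\in[0,1]$, put
\[
q(s):=(\delta s,\ \delta^2w(s)),\qquad
p_j(\alpha):=\Big(\delta m\alpha e_j,\ \big(1-\tfrac12\delta^2m(m-1)\alpha^2\big)u_j\Big).
\]
In the expansion of $\|q(s)-p_j(\alpha)\|^2$, the coefficient of $\delta^2$ is
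\[
\|s\|^2-2m\alpha s_j+m^2\alpha^2-m(m-1)\alpha^2-2u_j\cdot w(s)=m(s_j-\alpha)^2.
\]
Hence, uniformly in $s$, $j$, $\alpha$ and $x\in B(p_j(\alpha),\delta^4)$,
\begin{equation}\label{e:gadget}
\|q(s)-x\|^2=1+m\delta^2(s_j-\alpha)^2+O(\delta^4).
\end{equation}
To generate an \emph{outer} point, choose a uniform mark $(j,\alpha)\in[m]\times[0,1]$ and then a uniform point of $B(p_j(\alpha),\delta^4)$. An \emph{inner} point is uniform on $B(o,m\delta)$, a ball which includes $q(Q)$.

\emph{All levels.} For $l\ge l_0$, let level $l$ be the image of this configuration, with $\delta=\delta_l:=e^{-l^3}$, under the map $x\mapsto10^{-l}(x+3e_1)$. Write $q_l(s)$ for the image of $q(s)$. Take $l_0$ so large that all points of level $l$ have norm in $10^{-l}[1.9,4.1]$, and the inner ones have norm in $10^{-l}[2.9,3.1]$. Let $\mu$ be the law of a point which is outer of level $l$ with probability $\pi_l:=c_02^{-l}$, and inner of level $l$ with probability $c_0e^{-l^2}$. Here $c_0$ is a normalizing constant. Then $\mu$ has a density, and $B:=\{o\}\cup\bigcup_lq_l(Q)$ is a compact subset of its support.

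Put $t:=\sqrt{\ln n}$ and $\eta_l:=(1-\eps)m(\ln n)/(2n\pi_l)$. Uniformly in $l\le3t$, we have $\pi_l=n^{-o(1)}$ and $\eta_l=n^{-1+o(1)}$. W.h.p.\ the first $n$ points have the following properties.
\begin{itemize}
\item[(A)] There are no inner points of level $l\ge2t$, and there are at least $k$ outer points of each level $l\le3t$.
\item[(B)] For $l\le t/2$, each location in $q_l(Q)$ has at least $k$ inner points of level $l$ within distance $10^{-3t}$.
\item[(C)] For each $l\le3t$ there exists $s\in Q$ such that no outer point of level $l$ has a mark $(j,\alpha)$ with $|\alpha-s_j|\le\eta_l$.
\end{itemize}
Property (A) follows from the values of the binomial means. For (B), cover the sets $q_l(Q)$ by $n^{o(1)}$ balls of diameter $10^{-3t}$ centred in them. Each ball has an expected number at least $n^{3/4-o(1)}$ of inner points of its level, so a union bound applies. For (C), fix $l$ and $j$. There are $n^{1-o(1)}$ disjoint intervals of length $2\eta_l$ in $[\frac14,\frac34]$, and each is free of the relevant marks with probability $(1+o(1))n^{\eps-1}$. By \eqref{e:NA}, applied to the marks, the probability that none is free is at most $\exp(-n^{\eps-o(1)})$.

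Assume (A)--(C), with $n$ large. Let $l$ be the first level with fewer than $k$ inner points, so that $t/2<l\le2t+1$. Take $s$ from (C). Points of other levels are more than $2\cdot10^{-l}$ away from $q_l(s)$. So by \eqref{e:gadget},
\begin{equation}\label{e:Rlow}
R_n^2\ge\rho_n(q_l(s))^2\ge10^{-2l}\big(1+m\delta_l^2\eta_l^2-C\delta_l^4\big).
\end{equation}
On the parts of $B$ of lower level, (B) and the choice of $l$ give
\[
\rho_n\le\max(10^{-3t},2me^{-t^3/8})=o(10^{-l}).
\]
At $o$ and on the parts of higher level, the outer points of level $l+1$ give $\rho_n\le0.82\cdot10^{-l}$. Hence $W_n=q_l(s')$ for some $s'\in Q$.

Now $\delta_l\le e^{-t^3/8}=o(\eta_l)$. By \eqref{e:gadget} and \eqref{e:Rlow}, the ball $B(W_n,R_n)$ therefore contains every possible outer point of level $l$ whose mark satisfies $|\alpha-s'_j|\le(1-\eps)\eta_l$. Proposition \ref{p:uniq} gives $Y_n\ge2(1-\eps)\eta_l\pi_l$, which is \eqref{e:goal}.
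\end{proof}

\section{The regular case: proof of Theorems \ref{t:reg} and \ref{t:prof}}

For a regular pair, Proposition \ref{p:uniq} shows that, with $a'$ as in Lemma \ref{l:crude},
\begin{equation}\label{e:YR}
a\min(1,R_{n,k}^d)\le Y_{n,k}\le\min(1,a'R_{n,k}^d)\qquad\text{a.s.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:reg}]
Omit $k$ from subscripts, and put $h_n:=1+\ln\kappa(B,n^{-1/d})$. This sequence is nondecreasing and satisfies $h_{2n}\le h_n+C$. By \eqref{e:up}, $\Pr[nR_n^d>y]\le2^ke^{h_n-cy}$ for $4^d\le y\le n$. With \eqref{e:YR} this gives
\begin{equation}\label{e:second}
\E[(nY_n)^2]\le Ch_n^2.
\end{equation}
In particular $M_n\le C\sum_{i\le n}h_i/i$. If $B$ is finite, then $h_n$ is bounded and Theorem \ref{t:bounds}(ii) gives a matching lower bound.

Suppose $B$ is infinite. Then $h_n\to\infty$, and $r_n:=(h_n/n)^{1/d}$ satisfies $\ln\kappa(B,r_n)=h_n-O(\ln h_n)$. So Lemma \ref{l:holes} applies with $h=h_n$, $E_n=B$, $b=1$ and $\beta=0$. By part (ii), w.h.p.\ $R_n>Kr_n$ whenever $a'K^d<1$. By \eqref{e:YR}, $\E[nY_n]\ge ch_n$ for large $n$, which again gives the lower bound.

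Suppose also that $r^{-d}\mu(B(x,r))\to v$ uniformly on $B$. Then the last argument works whenever $vK^d<1$, and shows that $nY_n\ge(1-\eps)h_n$ w.h.p. For large $K$ we have $R_n\le Kr_n$ w.h.p., so Lemma \ref{l:holes}(i) gives $nY_n\le(1+\eps)h_n$ w.h.p. By \eqref{e:second}, $\E[nY_n]\sim h_n$. Hence $M_n\sim\sum_{i\le n}h_i/i$.

It remains to prove the strong law. Apply the variance bound of Lemma \ref{l:gen} to $G_i=Y_i$, with $L=n$. By \eqref{e:second},
\[
\Var N_n\le2M_n+2\Var T_n\le C\sum_{i\le n}h_i^2/i\le Ch_nM_n.
\]
The inequality $h_{2i}\le h_i+C$ implies that, for small $c$ and large $n$, we have $ne^{-ch_n}\ge\sqrt n$ and $h_i\ge h_n/2$ for $ne^{-ch_n}\le i\le n$. Thus $h_n^2\le CM_n$, and $\Var N_n\le CM_n^{3/2}$. Let $n_j$ be the first $n$ with $M_n\ge j^4$. Chebyshev's inequality and the Borel--Cantelli lemma give $N_{n_j}\sim M_{n_j}\sim j^4$ a.s., and monotonicity completes the proof.
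\end{proof}

\begin{lemm}[Content of the largest hole]\label{l:content}
Let $(\mu,B)$ be regular with profile $D$. Let $n\to\infty$ along a sequence with $k/\ln n\to\beta\in[0,\infty)$, where $\beta>0$ or $D\not\equiv0$. Let $\mathcal V$ be the set of maximizers of $H_\beta(D(v))/v$. Then the distance from $nY_{n,k}/\ln n$ to $\{H_\beta(D(v)):v\in\mathcal V\}$ tends to zero in probability.
\end{lemm}

\begin{proof}
The function $H_\beta(D(v))/v$ is upper semicontinuous, is somewhere positive, and vanishes at infinity. So it has a maximum $\gamma>0$, and $\mathcal V$ is compact. Put
\[
t_n:=nR_{n,k}^d/\ln n,\qquad w_n:=Y_{n,k}/R_{n,k}^d.
\]
By \eqref{e:up} and \eqref{e:YR}, w.h.p.\ $(t_n,w_n)\in[0,C]\times[a,a']$. Let $(t,v)$ be in the support of a subsequential limit law of $(t_n,w_n)$. Since $nY_{n,k}/\ln n=t_nw_n$, it suffices to show that $t=\gamma$ and $v\in\mathcal V$. We use Lemma \ref{l:holes} with $h=\ln n$.

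If $K^d<\gamma$, there is a continuity point $v'>v_0$ of $D$ with $v'K^d<H_\beta(D(v'))$. Lemma \ref{l:holes}(ii) with $E_n=\Gamma(v',Kr_n)$ gives $t_n>K^d$ w.h.p. Hence $t\ge\gamma$.

Now put $K:=t^{1/d}$ and let $v'>v$. Since the density is bounded, we have $W_{n,k}\in\Gamma(v',Kr_n)$ whenever $(t_n,w_n)$ lies in a small enough fixed neighbourhood of $(t,v)$. Along the subsequence, this has probability bounded away from zero. So these sets are non-empty for every $v'>v$, which shows that $v\ge v_0$.

Suppose that $tv>H_\beta(D(v))$. By right-continuity we can choose a continuity point $v'>v$, and $y$, with $tv>y>H_\beta(D(v'))$. When $(t_n,w_n)$ is near $(t,v)$, there is a hole centred in $\Gamma(v',Kr_n)$ with radius at most $2Kr_n$ and measure at least $y(\ln n)/n$. This contradicts Lemma \ref{l:holes}(i). Therefore $\gamma\le t\le H_\beta(D(v))/v\le\gamma$, as required.
\end{proof}

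\begin{proof}[Proof of Theorem \ref{t:prof}]
If $\beta=0$, the last assertion is immediate from $H_0(x)=x$. Suppose $\beta>0$. With $y=H_\beta(x)$ we have
\[
\frac{xH_\beta'(x)}{H_\beta(x)}=1-\frac{\ln(y/\beta)}{y/\beta-1},
\]
which is positive and strictly increasing for $x>0$. So for $x>x'\ge0$, the ratio $H_\beta(ux)/H_\beta(ux')$ is strictly increasing in $u$. Let $u<u'$, and let $v,v'$ be maximizers for $u,u'$ respectively. If $D(v)>D(v')$, then
\[
\frac v{v'}\le\frac{H_\beta(uD(v))}{H_\beta(uD(v'))}<\frac{H_\beta(u'D(v))}{H_\beta(u'D(v'))}\le\frac v{v'},
\]
which is absurd. Thus $D_+(u)\le D_-(u')$. It follows that $D_-$ and $D_+$ are nondecreasing and agree outside a countable set, so the two integrals are equal.

For any $\beta\ge0$, a change of variable gives
\begin{equation}\label{e:int}
\frac{M_{n,k}-1}{(\ln n)^2}=\int_{\ln k/\ln n}^1\frac{n^u\,\E Y_{\lfloor n^u\rfloor,k}}{\ln n}\,du.
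\end{equation}
By \eqref{e:L} the integrand is uniformly bounded. Fix $u\in(0,1)$ and put $i:=\lfloor n^u\rfloor$. Then $k/\ln i\to\beta/u$, and the variables $iY_{i,k}/\ln i$ are uniformly integrable by \eqref{e:L}. Apply Lemma \ref{l:content} at sample size $i$, and use the identity $uH_{\beta/u}(x)=H_\beta(ux)$. It shows that all limit points of the integrand lie between $H_\beta(uD_-(u))$ and $H_\beta(uD_+(u))$. Fatou's lemma gives the assertion for $M_{n,k}$, and Theorem \ref{t:conc}(iii) gives it for $N_{n,k}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ex}]
In each case the density is bounded, and we show that $\Gamma(v,r)$ is empty for $v<v_0$ and small $r$. Regularity follows from this.

(a) Emptiness for $v<\theta f_0$ is immediate from the hypothesis. For $v>\theta f_0$, the theorems of Lebesgue and Egorov give a fixed set of positive volume that is included in $\Gamma(v,r)$ for all small $r$. So $D\equiv1$. Finally,
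\[
\int_0^1H_\beta(u)\,du=\int_\beta^{H_\beta(1)}y\phi_\beta'(y)\,dy=\tfrac12(H_\beta(1)-\beta)^2.
\]

(b) Let $\psi(t)$ be the volume of $\{x\in B(o,1):x\cdot e_1\le t\}$. It increases continuously from $\theta/2$ to $\theta$ on $[0,1]$. Since $\partial A\in C^1$, uniformly in $x\in A$ we have
\begin{equation}\label{e:psi}
r^{-d}\mu(B(x,r))=f(x)\,\psi(\dist(x,\partial A)/r)+o(1)\qquad\text{as }r\downarrow0.
\end{equation}
So for small $r$, the set $\Gamma(v,r)$ is empty if $v<v_0$, and includes a fixed ball if $v>\theta f_0$. If $v_0<v<\theta f_0$, it lies within distance $r$ of $\partial A$ and includes a fixed relatively open piece of $\partial A$. This gives the profile.

(c) If $f_\varphi\theta_\varphi<v$, then for small $r$ the set $\Gamma(v,r)$ includes a fixed relatively open piece of $\varphi$. It remains to show that, for small $r$, every element of $\Gamma(v,r)$ is within $O(r)$ of a face with $f_\varphi\theta_\varphi\le v$.

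Take any sequence $r\to0$ and $x_r\in\Gamma(v,r)$. Pass to a subsequence along which $x_r\to x$ and, for each facet, the distance from $x_r$ to its hyperplane divided by $r$ converges in $[0,\infty]$. Let $\varphi$ be the intersection of $A$ with the hyperplanes for which the limit is finite. This is a face containing $x$. By Hoffman's bound \cite{Hof}, the distance to a non-empty polyhedron is at most a constant times the largest violation of its defining inequalities. Hence $\dist(x_r,\varphi)=O(r)$. The other hyperplanes eventually miss $B(x_r,r)$. So $A$ includes the part of $B(x_r,r)$ that lies in the tangent cone along $\varphi$, translated to $x_r$. Therefore $v\ge f(x)\theta_\varphi\ge f_\varphi\theta_\varphi$, as required.

(d) By \eqref{e:psi}, for small $r$ the set $\Gamma(v,r)$ is empty if $v<v_0$, and equals $B$ if $v>\theta f_0$. If $v_0<v<\theta f_0$, it lies between $\{x\in B:\dist(x,\partial A)\le\eps r\}$ and $\{x\in B:\dist(x,\partial A)\le r\}$ for some $\eps=\eps(v)>0$. Both sets have covering number $r^{-s'+o(1)}$ at radius $r$.
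\end{proof}

\begin{proof}[Proof of Proposition \ref{p:nolimit}]
For continuous $g>0$ on $A$, let $\mu_g$ have density proportional to $g$, and put
\[
\chi(g):=\ln\frac{\min_{\partial A}g}{(2-2/d)\min_Ag}.
\]
By Corollary \ref{c:ex}(b), under $\mu_g$ the ratio $2M_{n,k}/(\ln n)^2$ tends to $1$ if $\chi(g)>0$, and to $1-1/d$ if $\chi(g)<0$. Put $\eps_j:=2^{-j}\ln(2-2/d)>0$. We construct functions $g_j$, $j\ge2$, with $\chi(g_j)=(-1)^j\eps_j$, starting from any such $g_2$.

Given $g_j$, choose $n_j>n_{j-1}$ (with $n_1:=k$) at which the ratio is within $1/j$ of its limit. Let $x_j$ minimize $g_j$ over $\partial A$ if $j$ is even, and over $A$ if $j$ is odd. In the second case $x_j\in A^o$. To obtain $g_{j+1}$, multiply $g_j$ by a continuous function with values in $[e^{-\eps_j-\eps_{j+1}},1]$ that takes the lower value at $x_j$ and equals $1$ outside a ball about $x_j$. If the ball is small enough, then $\chi(g_{j+1})=(-1)^{j+1}\eps_{j+1}$, and the total variation distance between $\mu_{g_j}$ and $\mu_{g_{j+1}}$ is at most $2^{-j}n_j^{-2}$.

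The $g_j$ converge uniformly to a continuous $g>0$ with $\chi(g)=0$. The distance from $\mu_g$ to $\mu_{g_j}$ is at most $n_j^{-2}$, so the two values of $M_{n_j,k}$ differ by at most $1$. Hence both $1-1/d$ and $1$ are limit points of the ratio under $\mu_g$. Theorems \ref{t:prof} and \ref{t:conc}(iii) complete the proof.
\end{proof}

\section{Maximal spacings: proof of Theorem \ref{t:spac}}

By \eqref{e:L}, the analogue of \eqref{e:int}, and Theorem \ref{t:conc}(iii), it suffices to show that
\begin{equation}\label{e:tY}
n\tilde Y_{n,k}/\ln n\to H_\beta(1)\quad\text{in probability}
\end{equation}
along any sequence with $k/\ln n\to\beta$, for any $\beta\in[0,\infty)$.

Let $f_0$ be the essential infimum of the density over $A$, and put $r_n:=((\ln n)/n)^{1/d}$. Call a hole \emph{maximal} if it lies in $A$ and has radius $\tR_{n,k}$. Its measure is at least $\theta f_0\tR_{n,k}^d$. So by \eqref{e:L}, w.h.p.\ $\tR_{n,k}\le Cr_n$.

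Let $\eps>0$. Since $\partial A$ has zero volume, the theorems of Lebesgue and Egorov give a compact set $E\subset A^o$ of positive volume such that $\mu(B(x,r))\le(1+\eps)\theta f_0r^d$ for all $x\in E$ and all small $r$. By Lemma \ref{l:holes}(ii), w.h.p.\ $\tR_{n,k}>Kr_n$ whenever $(1+\eps)\theta f_0K^d<H_\beta(1)$. Combine this with Lemma \ref{l:holes}(i) for $E_n=A$. It follows that, for each $\eps>0$, w.h.p.\ every maximal hole $U$ satisfies
\begin{equation}\label{e:maxhole}
|n\mu(U)/\ln n-H_\beta(1)|<\eps.
\end{equation}
Next apply Lemma \ref{l:holes}(i) to the closed $Cr_n$-neighbourhood of $\partial A$, for which we may take $b<1$. Since $H_\beta(b)<H_\beta(1)$, w.h.p.\ no maximal hole touches $\partial A$.

On that event, by compactness, there is a rational $q>\tR_{n,k}$ such that all centres of maximal holes lie in $A_q:=\{x\in A:\dist(x,\partial A)\ge q\}$. These centres are then exactly the maximizers of $\rho_{n,k}$ on $A_q$, and the maximum is $\tR_{n,k}$. Apply Proposition \ref{p:uniq}(i) to the countably many non-empty sets $A_q$. It shows that, almost surely on this event, there is just one maximal hole $U$ and it contains $k-1$ points. As in Proposition \ref{p:uniq}(ii), it follows that $\tilde Y_{n,k}=\mu(U)$. Now \eqref{e:maxhole} gives \eqref{e:tY}. \qed

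\begin{thebibliography}{99}

\bibitem{BD} Br\"onnimann, H. and Devillers, O. (1999). The union of unit balls has quadratic complexity, even if they all contain the origin. arXiv:cs/9907025.

\bibitem{CS} Clarkson, K.L. and Shor, P.W. (1989). Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.} \textbf{4}, 387--421.

\bibitem{Deh} Deheuvels, P. (1982). Strong limiting bounds for maximal uniform spacings. \emph{Ann. Probab.} \textbf{10}, 1058--1065.

\bibitem{DKS} Dembo, A., Kagan, A. and Shepp, L.A. (2001). Remarks on the maximum correlation coefficient. \emph{Bernoulli} \textbf{7}, 343--350.

\bibitem{ES} Efron, B. and Stein, C. (1981). The jackknife estimate of variance. \emph{Ann. Statist.} \textbf{9}, 586--596.

\bibitem{Fitz} Fitzpatrick, S. (1980). Metric projections and the differentiability of distance functions. \emph{Bull. Austral. Math. Soc.} \textbf{22}, 291--312.

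\bibitem{Hoe} Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} \textbf{58}, 13--30.

\bibitem{Hof} Hoffman, A.J. (1952). On approximate solutions of systems of linear inequalities. \emph{J. Res. Nat. Bur. Standards} \textbf{49}, 263--265.

\bibitem{Janson} Janson, S. (1986). Random coverings in several dimensions. \emph{Acta Math.} \textbf{156}, 83--118.

\bibitem{JSF} Jiang, B., Sun, Q. and Fan, J. (2018). Bernstein's inequalities for general Markov chains. arXiv:1805.10721.

\bibitem{JP} Joag-Dev, K. and Proschan, F. (1983). Negative association of random variables with applications. \emph{Ann. Statist.} \textbf{11}, 286--295.

\bibitem{KPW} Koml\'os, J., Pach, J. and Woeginger, G. (1992). Almost tight bounds for $\varepsilon$-nets. \emph{Discrete Comput. Geom.} \textbf{7}, 163--173.

\bibitem{Lez} Lezaud, P. (1998). Chernoff-type bound for finite Markov chains. \emph{Ann. Appl. Probab.} \textbf{8}, 849--867.

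\bibitem{Cov} Penrose, M.D. (2023). Random Euclidean coverage from within. \emph{Probab. Theory Related Fields} \textbf{185}, 747--814.

\bibitem{Rec} Penrose, M.D. (2026). Record times for coverage thresholds and maximal spacings. arXiv:2608.19104.

\bibitem{Renyi} R\'enyi, A. (1962). Th\'eorie des \'el\'ements saillants d'une suite d'observations. \emph{Ann. Fac. Sci. Univ. Clermont-Ferrand} \textbf{8}, 7--13.

\bibitem{RS} Reznikov, A. and Saff, E.B. (2016). The covering radius of randomly distributed points on a manifold. \emph{Int. Math. Res. Not.} \textbf{2016}, 6065--6094.

\bibitem{Sei} Seidel, R. (1993). Backwards analysis of randomized geometric algorithms. In \emph{New Trends in Discrete and Computational Geometry}, Springer, 37--67.

\end{thebibliography}

\end{document}
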